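\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vq}{\vc{q}}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bG}{\mathbb{G}}
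\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\,{\rm d}}
\newcommand{\dx}{\D x}
\newcommand{\dt}{\D t}
\newcommand{\aleq}{\lesssim}
\newcommand{\toM}{\stackrel{\mathcal{M}}{\to}}

\begin{document}

\title{$\Gamma$--convergence for compressible fluids at fixed Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the evolutionary compressible Navier--Stokes system with pressure $p(\vr)\approx\vr^\gamma$, $\gamma>d$, in arbitrary uniformly bounded open sets $\Ome\subset R^d$, $d\in\{2,3\}$. The Mach number is fixed. We prove that weak solutions in $\Ome$ converge to weak solutions in $\Omega$ if and only if $\Ome$ converge to $\Omega$ in the sense of Mosco. The main tool is a Harnack inequality for the pressure outside a set of small capacity.
\end{abstract}

\section{Introduction}
\label{P}

Which perturbations of its container does a compressible viscous fluid fail to notice? Bella, Feireisl, and Oschmann \cite{BFO} gave an answer in terms of Mosco's convergence in the case where the Mach number vanishes fast enough for the limit flow to be incompressible. Here we answer the question for a fluid that remains compressible.

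Let $\Omega$ and $(\Ome)_{\ep>0}$ be open subsets of a ball $D\subset R^d$, $d\in\{2,3\}$. No regularity or connectedness is assumed. The density $\vre$ and the velocity $\vue$ obey
\begin{align}
\partial_t\vre+\Div(\vre\vue)&=0, \label{P1}\\
\partial_t(\vre\vue)+\Div(\vre\vue\otimes\vue)+\nabla p(\vre)&=\Div\bS(\nabla\vue)+\vre\vc f+\vc g \label{P2}
\end{align}
in $(0,T)\times\Ome$, with $\vue|_{\partial\Ome}=0$. Here $\vc f,\vc g\in L^\infty((0,T)\times D;R^d)$ and
\[
\bS(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac2d\Div\vu\,\mathbb I\Big)+\eta\Div\vu\,\mathbb I,\qquad \mu>0,\ \eta\ge0 .
\]
The pressure $p\in C[0,\infty)\cap C^1(0,\infty)$ satisfies
\begin{equation}\label{P3}
p(0)=0,\quad p'>0,\quad 0<\liminf_{\vr\to\infty}\frac{p(\vr)}{\vr^\gamma}\le\limsup_{\vr\to\infty}\frac{p(\vr)}{\vr^\gamma}<\infty,\quad \gamma>d .
\end{equation}

\subsection{Convergence of domains}

Functions in $W^{1,2}_0$ are always extended by zero.

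\begin{Definition}[\bf Mosco's convergence]\label{DP1}
We write $\Ome\toM\Omega$ if:
\begin{itemize}
\item {\bf (M1)} Whenever $\ep_n\to0$ and $\varphi_n\in W^{1,2}_0(\Omega_{\ep_n})$ converge weakly in $W^{1,2}_0(D)$, the limit belongs to $W^{1,2}_0(\Omega)$.
\item {\bf (M2)} Every $\varphi\in W^{1,2}_0(\Omega)$ is the strong limit in $W^{1,2}_0(D)$ of functions $\varphi_\ep\in W^{1,2}_0(\Ome)$.
\end{itemize}
\end{Definition}

This is the scalar notion, equivalent to $\Gamma$--convergence of the Dirichlet integrals. In contrast with \cite{BFO}, there is no divergence constraint and no bound in $W^{1,r}$ with $r>2$.

\subsection{Weak solutions}

Let $P(\vr)=\vr\int_1^\vr p(z)z^{-2}\D z$ be the pressure potential. It is convex and grows like $\vr^\gamma$.

\begin{Definition}[\bf Weak solution]\label{DP2}
A pair $(\vr,\vu)$ is a \emph{weak solution} in an open set $O\subset D$, with initial density $\vr_0$ and initial momentum $\vq_0$, if it has the following properties.
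\begin{itemize}
\item {\bf Integrability.} $0\le\vr\in L^\infty(0,T;L^\gamma(O))$, $\vu\in L^2(0,T;W^{1,2}_0(O;R^d))$, and $\vr|\vu|^2\in L^\infty(0,T;L^1(O))$.
\item {\bf Equation of continuity.} For all $\varphi\in C^1_c([0,T)\times R^d)$,
\begin{equation}\label{P4}
\int_0^T\!\!\int_O\big[\vr\partial_t\varphi+\vr\vu\cdot\nabla\varphi\big]\dx\dt=-\int_O\vr_0\varphi(0,\cdot)\dx .
\end{equation}
\item {\bf Momentum equation.} For all $\bfphi\in C^1_c([0,T)\times O;R^d)$,
\begin{multline}\label{P5}
\int_0^T\!\!\int_O\big[\vr\vu\cdot\partial_t\bfphi+\vr\vu\otimes\vu:\nabla\bfphi+p(\vr)\Div\bfphi\big]\dx\dt\\
=\int_0^T\!\!\int_O\big[\bS(\nabla\vu):\nabla\bfphi-(\vr\vc f+\vc g)\cdot\bfphi\big]\dx\dt-\int_O\vq_0\cdot\bfphi(0,\cdot)\dx .
\end{multline}
\item {\bf Energy inequality.} For a.a.\ $\tau\in(0,T)$,
\begin{multline}\label{P6}
\int_O\Big[\frac12\vr|\vu|^2+P(\vr)\Big](\tau,\cdot)\dx+\int_0^\tau\!\!\int_O\bS(\nabla\vu):\nabla\vu\dx\dt\\
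\le\int_O\Big[\frac{|\vq_0|^2}{2\vr_0}+P(\vr_0)\Big]\dx+\int_0^\tau\!\!\int_O(\vr\vc f+\vc g)\cdot\vu\dx\dt .
\end{multline}
\end{itemize}
\end{Definition}

For the existence theory we refer to \cite{Lions,FNP01}, and to \cite{FNP02} for general domains.

\subsection{Main result}

\subsubsection{Initial data}

The densities $\vr_{0,\ep}\ge0$ are given on $D$. The momenta $\vq_{0,\ep}$ vanish outside $\Ome\cap\{\vr_{0,\ep}>0\}$. We assume
\begin{equation}\label{P7}
\vr_{0,\ep}\to\vr_0\ \mbox{in}\ L^\gamma(D),\quad \vq_{0,\ep}\to\vq_0\ \mbox{in}\ L^1(\Omega;R^d),\quad
\int_{\Ome}\frac{|\vq_{0,\ep}|^2}{\vr_{0,\ep}}\dx\to\int_\Omega\frac{|\vq_0|^2}{\vr_0}\dx<\infty .
\end{equation}
The data may be large and may contain vacuum. Solutions are extended by $\vre=\vr_{0,\ep}$, $\vue=0$ in $D\setminus\Ome$, and by zero outside $D$.

\subsubsection{Convergence}

\begin{mdframed}
\begin{Theorem}[\bf Stability with respect to the domain]\label{TP1}
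Let $\Omega,\Ome\subset D\subset R^d$, $d\in\{2,3\}$, be open sets, and let $p$ satisfy \eqref{P3}. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\Ome\toM\Omega$.
\item[\rm(ii)] For all $\vc f$, $\vc g$, all initial data satisfying \eqref{P7}, and all corresponding weak solutions $(\vre,\vue)$ in $\Ome$, every sequence $\ep\to0$ has a subsequence along which
\begin{align*}
\vre&\to\vr\ \mbox{in}\ C_{\rm weak}([0,T];L^\gamma(D))\ \mbox{and in}\ L^r((0,T)\times\Omega),\ 1\le r<\gamma,\\
\vue&\to\vu\ \mbox{weakly in}\ L^2(0,T;W^{1,2}_0(D;R^d)),
\end{align*}
where $\vu=0$ outside $\Omega$ and $(\vr,\vu)$ is a weak solution in $\Omega$ with the data $(\vr_0,\vq_0)$.
\end{itemize}
\end{Theorem}
\end{mdframed}

\begin{Remark}
The time $T$ is arbitrary. The substantial implication is (i)$\Rightarrow$(ii). The range $d/2<\gamma\le d$, which is accessible in the low Mach number limit of \cite{BFO}, is not covered.
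\end{Remark}

Earlier results of this type for the evolutionary system at fixed Mach number restrict the geometry. Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP02} allow $\gamma>3/2$, but each compact subset of $\Omega$ must eventually lie in $\Ome$, which excludes perforation. For $\ep$-separated holes of radius $\ep^\alpha$ in $R^3$, Lu and Schwarzacher \cite{LS} treated $\gamma>6$ and large $\alpha$, and Oschmann and Pokorn\'y \cite{OP} reached
\begin{equation}\label{P8}
\gamma>3,\qquad \alpha>\max\Big\{3,\frac{2\gamma-3}{\gamma-3}\Big\}.
\end{equation}
Separated holes in the plane, with $\gamma>2$, are studied in \cite{Bra,NO}. The recent papers \cite{CO,OW} consider other pressure laws and models in the same geometry. The homogenization arguments rely on uniform bounds for an inverse of the divergence in $\Ome$, see \cite{DFL}. Under (i) no such bounds exist, since $\Ome$ may contain almost closed cavities. For Stokes flow past random balls, Giunti and H\"ofer \cite{GH} overcame this by estimating the pressure only outside a slightly enlarged obstacle. We also discard a neighbourhood of the obstacle, but we have no information on its shape.

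Section \ref{B} collects the energy bounds. Section \ref{H} contains the main new ingredient, a Harnack inequality for the pressure on the set where the capacitary potential of the obstacle is small. In Section \ref{C}, we deduce that the obstacle exerts no force in the limit and prove (i)$\Rightarrow$(ii). Section \ref{A} contains the converse and examples. In particular, \eqref{P8} is improved to $\gamma>3$, $\alpha>3$, which is sharp in $\alpha$, and the holes need not be separated.

\section{Uniform bounds}
\label{B}

Assume (i) and \eqref{P7}. The extended solutions satisfy \eqref{P4} and \eqref{P6} with $O=D$. Since $\int_D\bS(\nabla\vue):\nabla\vue\dx\ge\mu\int_D|\nabla\vue|^2\dx$, Gr\"onwall's lemma gives
\begin{equation}\label{B1}
\big\|\vre^\gamma+p(\vre)+\vre|\vue|^2\big\|_{L^\infty(0,T;L^1(D))}+\|\vue\|_{L^2(0,T;W^{1,2}_0(D))}\aleq1 .
\end{equation}
By $\gamma>d$ and Sobolev's embedding,
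\begin{equation}\label{B2}
\|\vre\vue\|_{L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(D))}+\|\vre\vue\|_{L^2((0,T)\times D)}+\big\|\vre|\vue|^2\big\|_{L^1(0,T;L^{6/5}(D))}\aleq1 .
\end{equation}
As $\gamma>2$, the theory of DiPerna and Lions \cite{DL} yields the renormalized equation
\begin{equation}\label{B3}
\partial_tb(\vre)+\Div(b(\vre)\vue)=\big(b(\vre)-\vre b'(\vre)\big)\Div\vue\quad\mbox{in}\ (0,T)\times R^d,
\end{equation}
with initial value $b(\vr_{0,\ep})$. We use it for $b(\vr)=\vr$, for $b(\vr)=\vr\log\vr$, and for \emph{truncations}, by which we mean nondecreasing $b\in C^1[0,\infty)$ with $b(0)=0$ that are constant for large $\vr$.

We pass to subsequences without relabelling, and denote weak limits by a bar. For each of these $b$, equation \eqref{B3} shows that $b(\vre)$ converges in $C_{\rm weak}([0,T];L^2(D))$, hence strongly in $L^2(0,T;W^{-1,2}(D))$. Thus
\begin{equation}\label{B4}
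\begin{gathered}
\vre\to\vr\ \mbox{in}\ C_{\rm weak}([0,T];L^\gamma(D)),\qquad \vue\to\vu\ \mbox{weakly in}\ L^2(0,T;W^{1,2}_0(D;R^d)),\\
\Ov{b(\vr)\vu}=\Ov{b(\vr)}\,\vu .
\end{gathered}
\end{equation}
In particular, $(\vr,\vu)$ solves the equation of continuity in $R^d$, and therefore also \eqref{B3}. Applying {\bf (M1)} to $\int_0^T\theta\vue\dt$ for arbitrary $\theta\in L^2(0,T)$, we get
\begin{equation}\label{B5}
\vu\in L^2(0,T;W^{1,2}_0(\Omega;R^d)).
\end{equation}

\section{A Harnack inequality for the pressure}
\label{H}

This section concerns the static equation $\nabla\Pi=\Div\bG$ in subsets of $R^3$, understood in the sense of distributions. Throughout the section, the constants hidden in $\aleq$ are absolute. The letter $B$ denotes a ball of radius $\ell$, and $kB$ is the concentric ball of radius $k\ell$.

\subsection{Potentials}

A \emph{charge} is a nonnegative measure $\sigma$ with a bounded, compactly supported density. We write $|\sigma|$ for its mass and $\|\sigma\|_\infty$ for the $L^\infty$-norm of its density, and we set
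\[
v(x)=\int\frac{\D\sigma(y)}{|x-y|},\qquad m(x)=I[\sigma](x)=\int\frac{\D\sigma(y)}{|x-y|^2}.
\]
The operator $I$ acts on functions in the same way. The potential $v$ is superharmonic and of class $C^1$, and $|\nabla v|\le m$. Clearly
\begin{equation}\label{H1}
\int_{B}m\dx\aleq\ell|\sigma|;\qquad v\aleq\ell m\ \mbox{and}\ |\sigma|\aleq\ell^2m\ \mbox{in}\ 2B\ \mbox{if $\sigma$ is carried by}\ 10B .
\end{equation}
The Riesz composition formula \cite{Lan} states that $I[m]=cv$ with an absolute constant $c$. It implies
\begin{equation}\label{H2}
\int m^2\dx=c\int v\D\sigma,\qquad I\big[m\one_{\{v\le\delta\}}\big]\le4c\delta\ \mbox{in}\ R^3\ \mbox{for any}\ \delta>0 .
\end{equation}
To see the second relation at a point $y$, let $y_*$ be a point of $\{v\le\delta\}$ nearest to $y$. Then $|x-y_*|\le2|x-y|$ whenever $v(x)\le\delta$, so the left-hand side is at most $4I[m](y_*)=4cv(y_*)$.

The following lemma is the source of all smallness below. What matters is that the coefficient of $\int h\dx$ does not depend on $\kappa$. The proof uses a bounded vector field with large positive divergence. It is a nonlinear superposition of the radial fields used for potential estimates of the pressure in steady flows, see \cite{FGS,PS}.

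\begin{Lemma}\label{LH1}
Let $0<\kappa<\delta<1$ and let $\sigma$ be a charge carried by $10B$. Let $\Pi\ge0$ and $\bG$ be continuous, with $\nabla\Pi=\Div\bG$ in $2B\cap\{v<1\}$. Suppose that
\[
\Pi\le F+I[h],\quad|\bG|\le F\qquad\mbox{in}\ 2B\cap\{v\le\delta\}
\]
for some functions $F,h\ge0$. Then
\[
\int_{B\cap\{v\le\delta/2\}}\frac{\Pi\,m}{v+\kappa}\dx\aleq\frac1\kappa\int_{2B}Fm\dx+\int h\dx .
\]
\end{Lemma}

\begin{proof}
Set
\[
V=v+\kappa,\qquad\vc Z(x)=\int\frac{x-y}{|x-y|^2}\D\sigma(y),\qquad\vc W=\frac{\vc Z}{\sqrt{V^2+|\vc Z|^2}} .
\]
These functions are of class $C^1$, and $|\vc Z|\le v$. With $\vc n=(x-y)/|x-y|$,
\[
\nabla V=-\int\vc n\,\frac{\D\sigma(y)}{|x-y|^2},\qquad\nabla\vc Z=\int(\mathbb I-2\vc n\otimes\vc n)\frac{\D\sigma(y)}{|x-y|^2},\qquad\Div\vc Z=m .
\]
Hence $|\vc W|\le\min\{1,v/\kappa\}$, $|\nabla\vc W|\aleq m/V$, and
\[
\Div\vc W=\frac1{(V^2+|\vc Z|^2)^{3/2}}\int\Big[V^2+V\,\vc Z\cdot\vc n+2(\vc Z\cdot\vc n)^2\Big]\frac{\D\sigma(y)}{|x-y|^2}\ge\frac{m}{4V},
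\]
because the bracket is at least $\frac78V^2$ and $V^2+|\vc Z|^2\le2V^2$.

Take $\zeta\in C^1_c(2B;[0,1])$ with $\zeta=1$ in $B$ and $|\nabla\zeta|\aleq1/\ell$, and take
\begin{equation}\label{H3}
\chi\in C^1(R;[0,1]),\quad\chi=1\ \mbox{in}\ (-\infty,\delta/2],\quad\chi=0\ \mbox{in}\ [\delta,\infty),\quad|\chi'|\le4/\delta .
\end{equation}
Testing the equation with $\zeta\chi(v)\vc W$ gives
\[
\int\zeta\chi(v)\frac{\Pi\,m}{V}\dx\aleq\frac1\kappa\int_{2B}Fm\dx+\int\big(F+I[h]\big)k\dx,
\]
where
\[
k=\one_{2B\cap\{v\le\delta\}}\Big(\frac m\delta+\frac{\min\{1,v/\kappa\}}{\ell}\Big).
\]
We have $k\aleq m/\kappa$ by \eqref{H1}, and $I[k]\aleq1$ by \eqref{H2}. Since $\int I[h]k\dx=\int hI[k]\dx$, the lemma follows.
\end{proof}

\subsection{A maximal function}

Fix a radial function $0\le\phi\in C^\infty_c(\{|\xi|<1\})$ with $\int\phi=1$. Let $L\ge40$. For $L\le|e|\le6L$, put $\Phi_e(\xi)=\xi\,\phi(\xi-e)$ and
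\[
T_e\bG(x)=\sup_{0<a<b}\Big|\int_a^b\!\!\int\bG(x+r\xi):\nabla\Phi_e(\xi)\D\xi\,\frac{{\rm d}r}{r}\Big|,\qquad
\omega[\bG]=|\bG|+L^{-3}\int_{L\le|e|\le6L}T_e\bG\D e .
\]
The operator $\omega$ is sublinear. For $1<s<\infty$ and any charge $\sigma$,
\begin{equation}\label{H4}
\|\omega[\bG]\|_{L^2}\le C(L)\|\bG\|_{L^2},\qquad\|\omega[\bG]\|_{L^s(m\dx)}\le C(s,L)\|\bG\|_{L^s(m\dx)} .
\end{equation}
Indeed, the kernel $\mathcal K_e(y)=\int_0^\infty r^{-4}\nabla\Phi_e(y/r)\D r$ is smooth for $y\ne0$ and homogeneous of degree $-3$. Its integral over the unit sphere equals $\int\nabla\Phi_e=0$. Restricting the $r$-integration to $r>a$ gives a kernel that differs from $\mathcal K_e\one_{\{|y|>a|e|\}}$ by at most $C(L)a^{-3}\one_{\{|y|\le7La\}}$. Thus $T_e$ is dominated by the maximal truncated singular integral with kernel $\mathcal K_e$ and the Hardy--Littlewood maximal operator $M$. Both are bounded on $L^s$ with any Muckenhoupt $A_s$ weight, with norms controlled by the $A_s$ constant \cite{CF}. Finally, $M(|\cdot|^{-2})\aleq|\cdot|^{-2}$ implies $Mm\aleq m$. So $m$ is an $A_1$ weight with an absolute constant, and \eqref{H4} follows.

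\subsection{The inequality}

\begin{Proposition}[\bf Harnack inequality]\label{PH1}
There are absolute constants $\delta\in(0,1)$, $L$, $\Lambda_1$, $\Lambda_2$ with the following property. Let $B$ be a ball and $\sigma$ a charge. Let $0\le\Pi\in C(R^3)$ and $\bG\in C^1_c(R^3;R^{3\times3})$ satisfy
\[
\nabla\Pi=\Div\bG\quad\mbox{in}\ 5B\cap\{v<1\}.
\]
Put $\omega=\omega[\bG]$ and $E=\Lambda_1\omega+\Lambda_2I[\one_{5B}\,\omega m]$. Then
\begin{equation}\label{H5}
\Pi(x_1)\le2\Pi(x_2)+E(x_1)+E(x_2)\quad\mbox{for all}\ x_1,x_2\in2B\cap\{v\le\delta\}.
\end{equation}
\end{Proposition}

The set $\{v\ge1\}$ plays the role of the obstacle. We carry a unit mass from $x_1$ to $x_2$ along two thin cones, as in Bogovski\u{\i}'s formula \cite{Bog}. Randomly chosen cones miss the large parts of the obstacle. The force exerted by the remaining fine parts is estimated by \eqref{H5} on smaller balls, and Lemma \ref{LH1} prevents the constants from growing from one scale to the next. Inductions on scales of this kind are familiar from the theory of analytic capacity \cite{Tol}.

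\begin{proof}
{\bf Step 1: Choice of the cones.}
For $z\in4B\setminus3B$ and $i=1,2$, let $e_i=L(z-x_i)/\ell$, so that $L\le|e_i|\le6L$. For $0<r\le\ell/L$, let $B^i_r$ be the ball of radius $r$ centred at $x_i+re_i$. The centres lie on the broken line $\Sigma=[x_1,z]\cup[z,x_2]$, and $B^1_{\ell/L}=B^2_{\ell/L}$. Let $\Gamma=\bigcup_{i,r}10B^i_r\subset5B$, and define
\begin{align*}
X_1&=\int\frac{\D\sigma(y)}{\dist(y,\Sigma)},& X_2&=\int_\Gamma\frac{\D\sigma(y)}{\dist(y,\Sigma)},\\
X_3&=\sum_i\int_0^{\ell/L}\frac{L}{r^3}\int_{5B^i_r}\omega m\D y\D r,& X_4&=\sum_iT_{e_i}\bG(x_i).
\end{align*}
Let $z$ be uniformly distributed in $4B\setminus3B$, and fix $y\ne x_1,x_2$. If $\dist(y,[x_i,z])\le\beta|y-x_i|$ with $\beta<1$, then $z$ lies in a cone with vertex $x_i$ and half-angle $\arcsin\beta$. This has probability $\aleq\beta^2$. Moreover, $y\in10B^i_r$ implies this event with $\beta=10/(L-10)$. Therefore
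\[
\big(\mathbb E\dist(y,\Sigma)^{-3/2}\big)^{2/3}\aleq\sum_i|y-x_i|^{-1},\qquad\mathbb P(y\in\Gamma)\aleq L^{-2}.
\]
By H\"older's inequality and $v(x_i)\le\delta<1$, we get $\mathbb EX_1\aleq\delta$ and $\mathbb EX_2\aleq L^{-2/3}$. Next,
\[
\mathbb P(y\in5B^i_r)\aleq L^{-3}\one_{5B}(y)\one_{\{|y-x_i|<7Lr\}},
\]
and integration in $r$ gives $\mathbb EX_3\aleq\sum_iI[\one_{5B}\omega m](x_i)$. Finally, $\mathbb EX_4\aleq\sum_i\omega(x_i)$ by the definition of $\omega$.

Each $X_j$ exceeds five times its mean with probability at most $1/5$. Hence we can fix $z$ such that
\begin{equation}\label{H6}
X_1\le C_0\delta,\quad X_2\le C_0L^{-2/3},\quad X_3\le C_0\sum_iI[\one_{5B}\omega m](x_i),\quad X_4\le C_0\sum_i\omega(x_i),
\end{equation}
where $C_0\ge1$ is independent of $\delta$ and $L$. We set $\delta=1/(4C_0)$ and $\Lambda_1=2C_0$.

A small number $\kappa\in(0,\delta/8)$ will be chosen in Step 4. Given $\kappa$, we define $\lambda$ and fix $L\ge40$ so that
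\[
\lambda=\log\frac{\delta}{2\kappa}>1,\qquad8C_0L^{-2/3}\le\frac\kappa\lambda .
\]
The implicit constants below do not depend on $\kappa$, $L$, or $\Lambda_2$.

\medskip
{\bf Step 2: Cut--off.}
Let $w$ be the potential of the charge $2\sigma|_\Gamma$. By \eqref{H6},
\begin{equation}\label{H7}
v\le X_1\le\frac14,\qquad w\le2X_2\le\frac{\kappa}{4\lambda}\qquad\mbox{on}\ \Sigma .
\end{equation}
Put $\psi=\Theta(w)$, where $\Theta\in C^1(R;[0,1])$ equals $1$ in $(-\infty,\kappa]$, vanishes in $[\delta/2,\infty)$, and satisfies $|\Theta'(\tau)|\le2/(\lambda\tau)$ for $\tau>0$.

Consider one of the balls $B_r=B^i_r$, with centre $y_r=x_i+re_i$. Let $\sigma_r=2\sigma|_{10B_r}$, let $v_r$ be its potential, and let $m_r=I[\sigma_r]\le2m$. If $x\in5B_r$ and $y\notin10B_r$, then $|y-y_r|\le2|y-x|$. Thus \eqref{H7} yields
\begin{equation}\label{H8}
v\le\frac{v_r+1}{2},\qquad v_r\le w\le v_r+\frac\kappa2\qquad\mbox{in}\ 5B_r .
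\end{equation}
In particular, $\nabla\Pi=\Div\bG$ in $5B_r\cap\{v_r<1\}$. With $\phi_r(y)=r^{-3}\phi((y-y_r)/r)$, we introduce
\[
a=a_i(r)=\int\Pi\psi\phi_r\D y,\qquad q=q_i(r)=2\int_\Gamma\frac{\D\sigma(y)}{(r+|y-y_r|)^2},\qquad H=\int_{5B_r}\omega m\D y .
\]
It follows directly from the definition of $q$ that
\begin{equation}\label{H9}
|\sigma_r|\aleq r^2q,\qquad rq\le w(y_r)\le\frac\kappa\lambda,\qquad q\le2m\ \mbox{and}\ |\nabla w|\aleq m_r+q\ \mbox{in}\ B_r .
\end{equation}
Where $\nabla\psi\ne0$, we have $\kappa\le w\le\delta/2$. Hence, by \eqref{H8}, \eqref{H9}, and \eqref{H1},
\begin{equation}\label{H10}
|\nabla\psi|\aleq\one_{\{v_r\le\delta/2\}}\Big(\frac1\lambda\,\frac{m_r}{v_r+\kappa}+\frac q\kappa\Big)\aleq\frac m\kappa,\qquad
1-\psi\le\frac{2v_r}{\kappa}\aleq\frac{rm}{\kappa}\qquad\mbox{in}\ B_r .
\end{equation}

\medskip
{\bf Step 3: The force on the fine part of the obstacle.}
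We prove the proposition by induction on $n=0,1,\dots$, for all pairs $(B,\sigma)$ with $\ell^2\|\sigma\|_\infty\le2^{n-1}\kappa$. The constants will not depend on $n$. The induction hypothesis is used only to show
\begin{equation}\label{H11}
J:=\int_{B_r}\Big[(\Pi+|\bG|)|\nabla\psi|+\frac{1-\psi}{r}|\bG|\Big]\D y\aleq\Big(\frac{\Lambda_2}{\lambda}+\frac1\kappa\Big)H+\frac{r^3q}{\kappa}\,a .
\end{equation}
If $n=0$, then $v_r\le400\pi r^2\|\sigma\|_\infty\le\kappa/2$. By \eqref{H8}, $\psi=1$ in $B_r$, and $J=0$.

Let $n\ge1$. By \eqref{H10}, the terms containing $\bG$ are $\aleq H/\kappa$. Since $r^2\|\sigma_r\|_\infty\le\frac12\ell^2\|\sigma\|_\infty$, the induction hypothesis applies to $(B_r,\sigma_r)$. For $y,y'\in2B_r\cap\{v_r\le\delta\}$ it gives
\[
\Pi(y)\le2\Pi(y')+E_r(y)+E_r(y'),\qquad E_r=\Lambda_1\omega+2\Lambda_2I[\one_{5B_r}\omega m].
\]
We integrate in $y'$ with the weight $\psi\phi_r$, which vanishes where $v_r>\delta$. As $w$ is superharmonic and $1-\psi\le w/\kappa$, we have $\int\psi\phi_r\ge1-w(y_r)/\kappa\ge1/2$. Consequently,
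\begin{equation}\label{H12}
\Pi\le c_r+E_r\quad\mbox{in}\ 2B_r\cap\{v_r\le\delta\},\qquad c_r=4a+2\int E_r\phi_r\D y .
\end{equation}
By \eqref{H1} and \eqref{H9},
\begin{equation}\label{H13}
q\int_{B_r}(c_r+E_r)\D y\aleq r^3qa+q\int_{B_r}\omega\D y+\Lambda_2rqH\aleq r^3qa+\Big(1+\frac{\kappa\Lambda_2}{\lambda}\Big)H .
\end{equation}
Lemma \ref{LH1}, applied to $(B_r,\sigma_r)$ with $F=c_r+\Lambda_1\omega$ and $h=2\Lambda_2\one_{5B_r}\omega m$, gives
\begin{equation}\label{H14}
\int_{B_r\cap\{v_r\le\delta/2\}}\frac{\Pi\,m_r}{v_r+\kappa}\D y\aleq\frac{c_rr^3q+H}{\kappa}+\Lambda_2H .
\end{equation}
By \eqref{H10} and \eqref{H12}, the integral $\int_{B_r}\Pi|\nabla\psi|$ is controlled by $\lambda^{-1}$ times \eqref{H14} plus $\kappa^{-1}$ times \eqref{H13}. Since \eqref{H13} also bounds $c_rr^3q$, we obtain \eqref{H11}.

\medskip
{\bf Step 4: Integration along the cones.}
The field $\vc Y_r(y)=r^{-3}\Phi_{e_i}((y-x_i)/r)$ is supported in $B_r$ and satisfies
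\[
\partial_r\phi_r=-\Div\vc Y_r,\qquad|\vc Y_r|+r|\nabla\vc Y_r|\aleq Lr^{-3}.
\]
By \eqref{H8}, $\psi\vc Y_r$ is compactly supported in $5B\cap\{v<1\}$. Using it as a test function, we find
\[
a_i'(r)=-\int\bG:\nabla(\psi\vc Y_r)\D y+\int\Pi\,\nabla\psi\cdot\vc Y_r\D y ,
\]
and therefore
\begin{equation}\label{H15}
\Big|a_i'(r)+\frac1r\int\bG(x_i+r\xi):\nabla\Phi_{e_i}(\xi)\D\xi\Big|\aleq\frac{L}{r^3}J .
\end{equation}
Note that $a_1(\ell/L)=a_2(\ell/L)$, and that $a_i(r)\to\Pi(x_i)$ as $r\to0$, because $\psi(x_i)=1$. The integral of $|y-\cdot|^{-2}$ along a segment is at most $\pi$ divided by the distance from $y$ to the segment. Hence
\[
\int_0^{\ell/L}Lq_i(r)\D r\le2\pi X_2\aleq\frac\kappa\lambda .
\]
Let $A=\sup_{i,r}a_i(r)$, so that $\Pi(x_1)\le A<\infty$. We integrate \eqref{H15} along $\Sigma$, starting from $x_2$, and insert \eqref{H11}. This gives
\[
A\le\Pi(x_2)+X_4+C_1\Big(\frac{\Lambda_2}{\lambda}+\frac1\kappa\Big)X_3+\frac{C_1}{\lambda}A
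\]
with an absolute constant $C_1$. Now choose $\kappa$ so small that $\lambda\ge4C_0C_1$, and set $\Lambda_2=4C_0C_1/\kappa$. Then
\[
A\le2\Pi(x_2)+2X_4+\frac{\Lambda_2}{C_0}X_3 .
\]
In view of \eqref{H6}, this implies \eqref{H5} and completes the induction.
\end{proof}

\section{Convergence}
\label{C}

We return to the setting of Section \ref{B}. Implicit constants are now only required to be independent of $\ep$. Fix a ball $B\subset R^d$ of radius $\ell$ with $\Ov{6B}\subset\Omega$.

\subsection{The obstacle exerts no force}

\begin{Proposition}\label{PC1}
There are functions $\psi_\ep\in C^1(\Ov B;[0,1])$, vanishing near $\Ov B\setminus\Ome$, such that $\psi_\ep\to1$ in $L^1(B)$ and
\begin{equation}\label{C1}
\int_0^T\!\!\int_B\big(p(\vre)+\vre|\vue|^2+|\nabla\vue|\big)|\nabla\psi_\ep|\dx\dt\to0 .
\end{equation}
\end{Proposition}

\begin{proof}
If $d=3$, let $\widehat B=B$ and $Q=\Ov{6B}$. If $d=2$, we regard all functions as independent of a third variable, complete vectors and matrices by zeros, and replace $\Ome$ by $\Ome\times R$. In that case, $\widehat B$ is the three-dimensional ball with the centre and radius of $B$, and $Q=\Ov{6B}\times[-6\ell,6\ell]$. In both cases $6\widehat B\subset Q\subset9\widehat B$.

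\medskip
{\bf Step 1: The charge.}
Take $\varphi\in C^\infty_c(\Omega)$ equal to $1$ near $\Ov{6B}$. By {\bf (M2)}, there are $\varphi_\ep\in C^\infty_c(\Ome)$ with $\varphi-\varphi_\ep\to0$ in $W^{1,2}$. This difference, multiplied by a cut--off in $x_3$ if $d=2$, equals $1$ near the compact set $K_\ep=Q\setminus\Ome$. So $K_\ep$ has a compact neighbourhood in $10\widehat B$ whose Newtonian capacity tends to zero. Mollifying its equilibrium measure \cite{Lan}, we obtain a charge $\sigma_\ep$ carried by $10\widehat B$ whose potential $v_\ep$ satisfies
\[
v_\ep\le1\ \mbox{in}\ R^3,\qquad v_\ep=1\ \mbox{near}\ K_\ep,\qquad|\sigma_\ep|\to0 .
\]
Let $m_\ep=I[\sigma_\ep]$. By \eqref{H1} and \eqref{H2},
\begin{equation}\label{C2}
\int_Q(v_\ep+m_\ep+m_\ep^2)\dx\aleq|\sigma_\ep|\to0 .
\end{equation}
Take $\delta$ from Proposition \ref{PH1} and $\chi$ from \eqref{H3}. Set $\psi_\ep=\chi(v_\ep)$ if $d=3$. If $d=2$, let $\psi_\ep$ be the average of $\chi(v_\ep)$ over $x_3\in(-\ell,\ell)$. Then $\psi_\ep$ vanishes near $\Ov B\setminus\Ome$, and $\psi_\ep\to1$ in $L^1(B)$ by \eqref{C2}. It remains to show
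\begin{equation}\label{C3}
\int_0^T\!\!\int_{U_\ep}\big(p(\vre)+\vre|\vue|^2+|\nabla\vue|\big)m_\ep\dx\dt\to0,\qquad U_\ep=2\widehat B\cap\{v_\ep\le\delta\}.
\end{equation}
For the term $|\nabla\vue|$ this follows from \eqref{B1} and \eqref{C2}.

\medskip
{\bf Step 2: The convective term.}
Let $s=2\gamma/(\gamma+d)$. As $\gamma>d$, we have $1<s\le\gamma/2$. Let $B'\subset R^3$ be any ball, of radius $r$. Since $v_\ep\le1$, the part of $\sigma_\ep$ in $2B'$ has mass at most $2r$, and the remaining part contributes at most $1/r$ to $m_\ep$ in $B'$. By \eqref{H2}, we get $\int_{B'}m_\ep^2\dx\aleq r$. Moreover, \eqref{B1} gives $\int_{B'\cap Q}\vre^\gamma\dx\aleq r^{3-d}$ for a.a.\ $t$. Thus
\[
\int_{B'\cap Q}\vre^sm_\ep\dx\le\Big(\int_{B'\cap Q}\vre^{2s}\dx\Big)^{1/2}\Big(\int_{B'}m_\ep^2\dx\Big)^{1/2}\aleq r^{2-sd/\gamma}=r^s .
\]
We use the trace inequality of Adams \cite{Ad}: if $s>1$ and a measure $\nu$ on $R^3$ satisfies $\nu(B')\le r^s$ for all balls, then $\|u\|_{L^{2s}(\nu)}\le C(s)\|\nabla u\|_{L^2(R^3)}$ for $u\in W^{1,2}(R^3)$. We apply it with ${\rm d}\nu=\one_Q\vre^sm_\ep\dx$ to $\vue(t,\cdot)$, multiplied by a cut--off in $x_3$ if $d=2$. The result is
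\begin{equation}\label{C4}
\int_0^T\big\|\one_Q\vre|\vue|^2\big\|_{L^s(m_\ep\dx)}\dt\aleq\int_0^T\|\nabla\vue\|^2_{L^2(D)}\dt\aleq1 .
\end{equation}
By H\"older's inequality and \eqref{C2}, the convective term in \eqref{C3} is $\aleq|\sigma_\ep|^{1-1/s}$.

\medskip
{\bf Step 3: The pressure.}
Let $\theta\in C^1_c[0,T)$ be nonincreasing, with $\theta(0)=1$. The field
\[
\vq_{0,\ep}+\int_0^T\big[\theta'\vre\vue+\theta(\vre\vc f+\vc g)\big]\dt
\]
is bounded in $L^{\frac{2\gamma}{\gamma+1}}(D)\subset W^{-1,2}(D)$, uniformly in $\ep$ and $\theta$. So it equals $\Div\bG_0$ with $\|\bG_0\|_{L^2(D)}\aleq1$. Define
\begin{gather*}
\Pi=\one_Q\int_0^T\theta p(\vre)\dt,\\
\bG_1=\one_Q\Big(\bG_0+\int_0^T\theta\,\bS(\nabla\vue)\dt\Big),\qquad\bG_2=-\one_Q\int_0^T\theta\vre\vue\otimes\vue\dt .
\end{gather*}
By \eqref{B1} and \eqref{C4}, uniformly in $\ep$ and $\theta$,
\begin{equation}\label{C5}
\|\Pi\|_{L^1}+\|\bG_1\|_{L^2}+\|\bG_2\|_{L^s(m_\ep\dx)}\aleq1 .
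\end{equation}
By \eqref{P5}, $\nabla\Pi=\Div(\bG_1+\bG_2)$ in the open set $6\widehat B\cap\Ome$, which contains the closure of $5\widehat B\cap\{v_\ep<1\}$. For fixed $\ep$, sufficiently fine mollifications of $\Pi$, $\bG_1$, $\bG_2$ therefore satisfy the hypotheses of Proposition \ref{PH1}. They converge in the norms appearing in \eqref{C5}, as $m_\ep$ is bounded and $\bG_2\in L^s$. Thus we may assume that these functions are smooth.

For small $\ep$, \eqref{C2} gives $|U_\ep|\ge|\widehat B|$. Averaging \eqref{H5} over $x_2\in U_\ep$, we get
\[
\Pi\aleq\|\Pi\|_{L^1}+\int_{2\widehat B}E\dx+E\qquad\mbox{in}\ U_\ep .
\]
We multiply by $m_\ep$ and integrate over $U_\ep$. Using \eqref{H1} and \eqref{H2}, and then \eqref{H4}, \eqref{C2}, and \eqref{C5}, we obtain
\[
\int_{U_\ep}\Pi m_\ep\dx\aleq|\sigma_\ep|\,\|\Pi\|_{L^1}+\int_{5\widehat B}\big(\omega[\bG_1]+\omega[\bG_2]\big)m_\ep\dx\aleq|\sigma_\ep|+|\sigma_\ep|^{1/2}+|\sigma_\ep|^{1-1/s}.
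\]
Letting $\theta\nearrow1$ completes the proof of \eqref{C3}.
\end{proof}

\subsection{Limit in the equation of continuity}

The measure of $\Ome\setminus\Omega$ need not tend to zero. We must therefore check that the mass outside $\Omega$ does not interact with the mass inside.

\begin{Lemma}\label{LC1}
Let $\vu$ satisfy \eqref{B5}. Let $z\in L^\infty(0,T;L^2(D))$, $z_0\in L^2(D)$, and $h\in L^1((0,T)\times D)$ be extended by zero, and suppose that $\partial_tz+\Div(z\vu)=h$, $z(0,\cdot)=z_0$ weakly in $[0,T)\times R^d$. Then the same holds for $\one_\Omega z$, $\one_\Omega z_0$, $\one_\Omega h$.
\end{Lemma}

\begin{proof}
By the commutator lemma \cite[Lemma II.1]{DL}, the spatial mollifications $z_n$ of $z$ satisfy $\partial_tz_n+\Div(z_n\vu)=h_n$ almost everywhere, with $h_n\to h$ in $L^1$. Multiply by $\varphi\in C^1_c([0,T)\times R^d)$ and integrate over $(0,T)\times\Omega$. We have $\int_\Omega\Div(\varphi z_n\vu)\dx=0$, because $\varphi z_n\vu\in W^{1,2}_0(\Omega;R^d)$. It remains to let $n\to\infty$.
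\end{proof}

With $z=\vr$, the lemma gives \eqref{P4} for $O=\Omega$. Subtracting this from the equation in $R^d$, we also get
\begin{equation}\label{C6}
\vr(t,\cdot)=\vr_0\quad\mbox{a.e.\ in}\ D\setminus\Omega .
\end{equation}

\subsection{Limit in the momentum equation}

Put $\vq_\ep=\psi_\ep\vre\vue$ and $p_\ep=\psi_\ep p(\vre)$. For $\bfphi\in C^1_c([0,T)\times B;R^d)$, the function $\psi_\ep\bfphi$ is admissible in \eqref{P5}. This gives
\begin{multline}\label{C7}
\int_0^T\!\!\int_B\big[\vq_\ep\cdot\partial_t\bfphi+\vq_\ep\otimes\vue:\nabla\bfphi+p_\ep\Div\bfphi\big]\dx\dt\\
=\int_0^T\!\!\int_B\big[\bS(\nabla\vue):\nabla\bfphi-(\vre\vc f+\vc g)\cdot\bfphi\big]\dx\dt-\int_B\psi_\ep\vq_{0,\ep}\cdot\bfphi(0,\cdot)\dx+\mathcal E_\ep(\bfphi).
\end{multline}
The error $\mathcal E_\ep$ consists of the terms containing $\nabla\psi_\ep$, together with the viscous and forcing terms multiplied by $\psi_\ep-1$. By Proposition \ref{PC1} and $W^{1,6}(B)\subset L^\infty(B)$,
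\begin{equation}\label{C8}
|\mathcal E_\ep(\bfphi)|\le o(1)\,\|\bfphi\|_{L^\infty(0,T;W^{1,6}(B))}.
\end{equation}

From here on we follow the compactness method of Lions \cite{Lions}, in the form given in \cite{FNP01}. Let $\mathcal A=\nabla\Delta^{-1}$ and $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$ on $R^d$. For a truncation $b$ and $0\le\zeta\in C^\infty_c((0,T)\times B)$, consider
\begin{equation}\label{C9}
\bfphi_\ep=\zeta\mathcal A[b_\ep],\qquad b_\ep=b(\vre).
\end{equation}
By \eqref{B3},
\[
\partial_t\mathcal A[b_\ep]=-\mathcal R[b_\ep\vue]+\mathcal A[c_\ep],\qquad c_\ep=\big(b(\vre)-\vre b'(\vre)\big)\Div\vue .
\]
Standard elliptic estimates give, for a.a.\ $t$,
\begin{equation}\label{C10}
\|\mathcal A[b_\ep]\|_{W^{1,6}(B)}\aleq\|b_\ep\|_{L^6},\qquad\|\partial_t\mathcal A[b_\ep]\|_{L^2(B)}\aleq\|b_\ep\vue\|_{L^2}+\|c_\ep\|_{L^{6/5}} .
\end{equation}
In addition, $\Div\bfphi_\ep=\zeta b_\ep+\nabla\zeta\cdot\mathcal A[b_\ep]$ is bounded. In view of \eqref{B1} and \eqref{B2}, mollification shows that $\bfphi_\ep$ is admissible in \eqref{C7}, \eqref{C8}.

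First take $b(\vr)=b_0(\vr/k)$, $k\ge1$, where $b_0$ is a truncation equal to $0$ in $[0,1]$ and to $1$ in $[2,\infty)$. Then $|b|+|\vr b'|\aleq\one_{\{\vr>k\}}$, and $|\{\vre(t,\cdot)>k\}|\aleq k^{-\gamma}$. The right-hand sides in \eqref{C10} are thus $\aleq k^{-\gamma/6}$ and $\aleq k^{-\gamma/3}\|\nabla\vue\|_{L^2}$, respectively. Hence \eqref{C7}, \eqref{B1}, and \eqref{B2} yield
\begin{equation}\label{C11}
\iint_{\{\vre\ge2k\}}\zeta p_\ep\dx\dt\le C(\zeta)k^{-\gamma/6}.
\end{equation}
As $p_\ep$ is also bounded in $L^\infty(0,T;L^1(B))$, it is equi-integrable in $(0,T)\times B'$ for every ball $B'$ with $\Ov{B'}\subset B$. Let $\Ov p$ be its weak $L^1$-limit.

For $\bfphi\in C^\infty_c(B;R^d)$, the functions $t\mapsto\int_B\vq_\ep\cdot\bfphi\dx$ have uniformly bounded variation by \eqref{C7}. Helly's theorem, \eqref{B2}, and \eqref{B4} give
\begin{equation}\label{C12}
\vq_\ep(t,\cdot)\to\vr\vu(t,\cdot)\ \mbox{weakly in}\ L^{\frac{2\gamma}{\gamma+1}}(B;R^d)\ \mbox{for a.a.}\ t .
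\end{equation}
Since $\frac{2\gamma}{\gamma+1}>\frac65$, the convergence is strong in $L^2(0,T;W^{1,2}(B)^*)$. So $\vq_\ep\otimes\vue\to\vr\vu\otimes\vu$ in the sense of distributions. Letting $\ep\to0$ in \eqref{C7}, we conclude that $(\vr,\vu)$ satisfies \eqref{P5} in $B$, with $\Ov p$ in place of $p(\vr)$.

\subsection{Strong convergence of the density}

Let $b$ be any truncation. We use \eqref{C9} in \eqref{C7}, use $\zeta\mathcal A[\Ov{b(\vr)}]$ in the limit equation, and compare the results. We have $\mathcal A[b_\ep]\to\mathcal A[\Ov{b(\vr)}]$ uniformly in $[0,T]\times\Ov B$, and $\mathcal A[c_\ep]$ converges weakly in $L^2(0,T;W^{1,2}(B))$. Also, $\mathcal E_\ep(\bfphi_\ep)\to0$. With $\widetilde\mu=2\mu(1-1/d)+\eta>0$, the viscous term can be written as
\[
\int_B\bS(\nabla\vue):\nabla\bfphi_\ep\dx=\int_B\big[\widetilde\mu\Div\vue\Div\bfphi_\ep+\mu\operatorname{curl}\vue\cdot(\nabla\zeta\times\mathcal A[b_\ep])\big]\dx .
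\]
It follows that all terms converge to their counterparts, with the possible exception of
\[
\int_0^T\!\!\int_B\zeta(p_\ep-\widetilde\mu\Div\vue)b_\ep\dx\dt\quad\mbox{and}\quad
\sum_{i,j}\int_0^T\!\!\int_Du_\ep^j\big(\zeta q^i_\ep\mathcal R_{ij}[b_\ep]-b_\ep\mathcal R_{ij}[\zeta q^i_\ep]\big)\dx\dt .
\]
By the Div--Curl lemma \cite[Lemma 3.4]{FNP01}, the map $(y,z)\mapsto y\mathcal R_{ij}[z]-z\mathcal R_{ij}[y]$ is weakly sequentially continuous from $L^{r_1}\times L^{r_2}$ to $L^r$ if $1<r_1,r_2<\infty$ and $\frac1r=\frac1{r_1}+\frac1{r_2}<1$. By \eqref{C12}, the bracket in the second expression converges weakly in $L^{5/4}$ for a.a.\ $t$, and it is bounded there uniformly in $t$. Hence it converges strongly in $L^2(0,T;W^{-1,2}(D))$, and the second expression converges to its counterpart as well. We arrive at the effective viscous flux identity
\begin{equation}\label{C13}
\lim_{\ep\to0}\int_0^T\!\!\int_B\zeta(p_\ep-\widetilde\mu\Div\vue)b_\ep\dx\dt=\int_0^T\!\!\int_B\zeta(\Ov p-\widetilde\mu\Div\vu)\Ov{b(\vr)}\dx\dt .
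\end{equation}

Let $\langle\cdot\rangle$ denote the mean with respect to the Young measure of $(\vre)$. By \eqref{C11} and $\psi_\ep\to1$, the weak limits of $p_\ep$ and $p_\ep b_\ep$ are $\langle p\rangle$ and $\langle pb\rangle$. As $p$ and $b$ are nondecreasing, $\langle pb\rangle\ge\langle p\rangle\langle b\rangle$. Thus \eqref{C13} gives $\Ov{b(\vr)\Div\vu}\ge\Ov{b(\vr)}\Div\vu$ in $(0,T)\times B$.

Choose $b(\vr)\le\vr$ with equality for $\vr\le k$. Then $\|b_\ep-\vre\|_{L^2((0,T)\times D)}\aleq k^{1-\gamma/2}$. Letting $k\to\infty$, and recalling that $B$ was arbitrary, we get
\begin{equation}\label{C14}
\Ov{\vr\Div\vu}\ge\vr\Div\vu\quad\mbox{a.e.\ in}\ (0,T)\times\Omega .
\end{equation}
By \eqref{B3}, \eqref{B4}, and \eqref{P7}, the function $z=\Ov{\vr\log\vr}-\vr\log\vr\ge0$ solves
\[
\partial_tz+\Div(z\vu)=\vr\Div\vu-\Ov{\vr\Div\vu},\qquad z(0,\cdot)=0 .
\]
Lemma \ref{LC1} and \eqref{C14} imply $\int_\Omega z(t,\cdot)\dx\le0$. By strict convexity of $\vr\log\vr$, we conclude that $\vre\to\vr$ in measure in $(0,T)\times\Omega$, hence in $L^r$ for $r<\gamma$. In particular $\Ov p=p(\vr)$, and a partition of unity gives \eqref{P5} for $O=\Omega$.

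\subsection{Limit in the energy inequality}

We write \eqref{P6} with $O=D$, multiply it by a nonnegative test function of $\tau$, and integrate. The left-hand side is a convex, weakly lower semicontinuous functional of $(\vre,\vre\vue,\nabla\vue)$. The right-hand side converges by \eqref{P7} and \eqref{B4}. For a.a.\ $\tau$, we obtain
\begin{multline*}
\int_\Omega\frac12\vr|\vu|^2(\tau,\cdot)\dx+\int_DP(\vr)(\tau,\cdot)\dx+\int_0^\tau\!\!\int_\Omega\bS(\nabla\vu):\nabla\vu\dx\dt\\
\le\int_\Omega\frac{|\vq_0|^2}{2\vr_0}\dx+\int_DP(\vr_0)\dx+\int_0^\tau\!\!\int_\Omega(\vr\vc f+\vc g)\cdot\vu\dx\dt .
\end{multline*}
The contributions of $D\setminus\Omega$ cancel by \eqref{C6}. This proves the implication (i)$\Rightarrow$(ii) of Theorem \ref{TP1}.

\section{Necessity and applications}
\label{A}

\subsection{Necessity of Mosco's convergence}

\begin{proof}[Proof of {\rm (ii)$\Rightarrow$(i)}]
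Equip $W^{1,2}_0(D;R^d)$ with the scalar product $\int_D\bS(\nabla\vu):\nabla\vc w\dx$. Let $\mathcal P_\ep$ and $\mathcal P$ be the orthogonal projections onto $W^{1,2}_0(\Ome;R^d)$ and $W^{1,2}_0(\Omega;R^d)$. Given $\bfphi\in C^\infty_c(D;R^d)$, take $\vc g=-\Div\bS(\nabla\bfphi)$ and zero initial data. The only weak solutions in $\Ome$ and $\Omega$ are then $(0,\mathcal P_\ep\bfphi)$ and $(0,\mathcal P\bfphi)$. By (ii) and density, $\mathcal P_\ep\to\mathcal P$ in the weak operator topology. For orthogonal projections, this implies strong convergence, which gives {\bf (M2)}. If $\bfphi_n=\mathcal P_{\ep_n}\bfphi_n\to\bfphi$ weakly, then self-adjointness yields $\bfphi=\mathcal P\bfphi$, which is {\bf (M1)}.
\end{proof}

This argument uses vacuum states. They are not needed to detect a failure of {\bf (M2)}, which is the only condition at stake when $\Ome\subset\Omega$.

\begin{Proposition}\label{PA1}
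Let $\vc g=0$, $\vr_{0,\ep}=1$, $\vq_{0,\ep}=0$. Suppose that for each $\vc f\in C^\infty_c([0,T]\times\Omega;R^d)$ there is a family of weak solutions for which the conclusion of {\rm (ii)} holds. Then {\bf (M2)} is satisfied.
\end{Proposition}

\begin{proof}
Let $\bfphi\in C^\infty_c(\Omega;R^d)$ be solenoidal, and set
\[
\vc U=t\bfphi,\qquad\vc f=\partial_t\vc U+\vc U\cdot\nabla\vc U-\Div\bS(\nabla\vc U).
\]
The usual relative energy argument shows that $(1,\vc U)$ is the only weak solution in $\Omega$. Indeed, let $(\vr,\vu)$ be another one, and put $\vc w=\vu-\vc U$ and $P_1(\vr)=P(\vr)-P'(1)(\vr-1)-P(1)$. Testing \eqref{P5} with $\vc U$ and \eqref{P4} with $\frac12|\vc U|^2-P'(1)$, and using \eqref{P6}, we get
\begin{multline*}
\int_\Omega\Big[\frac12\vr|\vc w|^2+P_1(\vr)\Big](\tau,\cdot)\dx+\int_0^\tau\!\!\int_\Omega\bS(\nabla\vc w):\nabla\vc w\dx\dt\\
\le\int_0^\tau\!\!\int_\Omega\big[(1-\vr)\,\vc w\cdot\Div\bS(\nabla\vc U)-\vr\,\vc w\cdot(\vc w\cdot\nabla\vc U)\big]\dx\dt .
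\end{multline*}
Since $(\vr-1)^2\aleq P_1(\vr)$, the inequalities of Poincar\'e and Gr\"onwall give $\vr=1$ and $\vc w=0$.

Thus $\vre\to1$ in $L^2((0,T)\times\Omega)$ and $\vue\to\vc U$ weakly. By Jensen's inequality, $\int_DP(\vre)\dx\ge0$. Integrating \eqref{P6} in $\tau$, we therefore have
\[
\int_0^T\!\!\int_D\Big[\frac12\vre|\vue|^2+(T-t)\,\bS(\nabla\vue):\nabla\vue\Big]\dx\dt\le\int_0^T\!\!\int_D(T-t)\,\vre\vc f\cdot\vue\dx\dt .
\]
For $(1,\vc U)$ this is an equality. Both terms on the left are lower semicontinuous, so both converge. Hence $\sqrt{T-t}\,\nabla\vue$ converges strongly in $L^2$, and
\[
\bfphi_\ep=\frac6{T^3}\int_0^T(T-t)\vue\dt\in W^{1,2}_0(\Ome;R^d)
\]
converges strongly to $\bfphi$. If a smooth function $\zeta$ is supported in a closed ball contained in $\Omega$, we choose $\bfphi$ with first component equal to $1$ on this ball. Then $\zeta\varphi^1_\ep\to\zeta$ in $W^{1,2}_0(D)$. Such functions $\zeta$ span a dense subspace of $W^{1,2}_0(\Omega)$, and {\bf (M2)} follows.
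\end{proof}

\subsection{Holes in arbitrary position}

Let $\Ome=\Omega\setminus K_\ep$ with $K_\ep$ compact. Then {\bf (M1)} is trivial. Condition {\bf (M2)} holds if the capacity of $K_\ep$ tends to zero, that is, if there are $z_\ep\to0$ in $W^{1,2}(R^d)$ with $z_\ep=1$ near $K_\ep$. Indeed, $\varphi\in C^\infty_c(\Omega)$ is then approximated by $(1-z_\ep)\varphi$. Subadditivity of the capacity gives the following result.

\begin{Corollary}\label{CA1}
Let $\gamma>d$, and let $K_\ep$ be covered by balls of radii $r_i(\ep)<1/2$ such that
\[
\sum_ir_i(\ep)\to0\ \mbox{if}\ d=3,\qquad\sum_i|\log r_i(\ep)|^{-1}\to0\ \mbox{if}\ d=2 .
\]
Then statement {\rm (ii)} of Theorem \ref{TP1} holds.
\end{Corollary}

These are the summability conditions of \cite[Section 4.2]{BFO}, now without the low Mach number limit. The balls may overlap, cluster, and meet $\partial\Omega$.

For $O(\ep^{-3})$ holes of radius $\ep^\alpha$ in $R^3$, the corollary applies whenever $\gamma>3$ and $\alpha>3$. By comparison, the bound on $\alpha$ in \eqref{P8} tends to infinity as $\gamma\searrow3$. For periodically placed balls with $1<\alpha\le3$, condition {\bf (M2)} fails \cite{CM}, and hence so does (ii).

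The corollary also covers random perforations. Let the centres be the points of a Poisson process of intensity $\ep^{-3}$ in $\Omega\subset R^3$, obtained by rescaling a fixed process. Let the radii be $\ep^\alpha R_i$ with independent, identically distributed marks $R_i$. If $\alpha>3$ and $\mathbb ER_i<\infty$, the law of large numbers shows that (ii) holds almost surely.

\subsection{Thin fibres and removable sets}

Let $\beta\subset R^3$ be a rectifiable curve of length at most one. For $r\le1$, its $r$-neighbourhood has volume $\aleq r^2$. Truncating the function $\log\dist(\cdot,\beta)/\log(2\ep)$ at the levels $0$ and $1$ shows that the closed $\ep$-neighbourhood of $\beta$ has capacity $\aleq1/|\log\ep|$. Consequently, (ii) holds if $K_\ep$ is the closed $\ep$-neighbourhood of any family of $o(|\log\ep|)$ such curves. The curves may intersect or be tangent to each other, and the John condition of \cite[Section 4.3]{BFO} is not required.

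Finally, we may apply Theorem \ref{TP1} to a constant family of domains and solutions.

\begin{Corollary}\label{CA2}
Let $\gamma>d$, and let $K$ be a compact set of zero capacity, for instance a rectifiable curve in $R^3$. Then every weak solution in $\Omega\setminus K$ with finite initial energy is a weak solution in $\Omega$.
\end{Corollary}

\begin{thebibliography}{99}
\small

\bibitem{Ad} D.~R. Adams. Traces of potentials arising from translation invariant operators. \emph{Ann. Scuola Norm. Sup. Pisa} 25 (1971), 203--217.

\bibitem{BFO} P.~Bella, E.~Feireisl, F.~Oschmann. $\Gamma$--convergence for nearly incompressible fluids. \emph{J. Math. Phys.} 64 (2023).

\bibitem{Bog} M.~E. Bogovski\u{\i}. Solution of the first boundary value problem for an equation of continuity of an incompressible medium. \emph{Dokl. Akad. Nauk SSSR} 248 (1979), 1037--1040.

\bibitem{Bra} M.~Bravin. Ad hoc test functions for homogenization of compressible viscous fluid with application to the obstacle problem in dimension two. arXiv:2208.11166.

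\bibitem{CO} N.~Chaudhuri, F.~Oschmann. Homogenization of compressible Navier--Stokes equations under a hard sphere pressure law. arXiv:2606.03716.

\bibitem{CM} D.~Cioranescu, F.~Murat. A strange term coming from nowhere. In \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{CF} R.~R. Coifman, C.~Fefferman. Weighted norm inequalities for maximal functions and singular integrals. \emph{Studia Math.} 51 (1974), 241--250.

\bibitem{DFL} L.~Diening, E.~Feireisl, Y.~Lu. The inverse of the divergence operator on perforated domains with applications to homogenization problems for the compressible Navier--Stokes system. \emph{ESAIM Control Optim. Calc. Var.} 23 (2017), 851--868.

\bibitem{DL} R.~J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{FNP01} E.~Feireisl, A.~Novotn\'y, H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

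\bibitem{FNP02} E.~Feireisl, A.~Novotn\'y, H.~Petzeltov\'a. On the domain dependence of solutions to the compressible Navier--Stokes equations of a barotropic fluid. \emph{Math. Methods Appl. Sci.} 25 (2002), 1045--1073.

\bibitem{FGS} J.~Frehse, S.~Goj, M.~Steinhauer. $L^p$-estimates for the Navier--Stokes equations for steady compressible flow. \emph{Manuscripta Math.} 116 (2005), 265--275.

\bibitem{GH} A.~Giunti, R.~M. H\"ofer. Convergence of the pressure in the homogenization of the Stokes equations in randomly perforated domains. arXiv:2003.04724.

\bibitem{Lan} N.~S. Landkof. \emph{Foundations of Modern Potential Theory}. Springer, 1972.

\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.

\bibitem{LS} Y.~Lu, S.~Schwarzacher. Homogenization of the compressible Navier--Stokes equations in domains with very tiny holes. \emph{J. Differential Equations} 265 (2018), 1371--1406.

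\bibitem{NO} \v S.~Ne\v casov\'a, F.~Oschmann. Homogenization of the two-dimensional evolutionary compressible Navier--Stokes equations. \emph{Calc. Var. Partial Differential Equations} 62 (2023), Paper No.~184.

\bibitem{OP} F.~Oschmann, M.~Pokorn\'y. Homogenization of the unsteady compressible Navier--Stokes equations for adiabatic exponent $\gamma>3$. \emph{J. Differential Equations} 377 (2023), 271--296.

\bibitem{OW} F.~Oschmann, F.~Wendt. Homogenization of a relaxed compressible viscous two-phase fluid model in a domain with very tiny holes. arXiv:2608.17560.

\bibitem{PS} P.~Plotnikov, J.~Soko\l owski. \emph{Compressible Navier--Stokes Equations: Theory and Shape Optimization}. Birkh\"auser, 2012.

\bibitem{Tol} X.~Tolsa. Painlev\'e's problem and the semiadditivity of analytic capacity. \emph{Acta Math.} 190 (2003), 105--149.

\end{thebibliography}

\end{document}
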